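\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Martingale transport duality and medial limits]{Martingale transport duality is equivalent to the existence of medial limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the duality theorem for martingale optimal transport with Borel payoffs holds in every dimension and for any number of periods if and only if a medial limit exists. It is therefore independent of ZFC. Necessity is witnessed by one pair of compactly supported marginals on $\R^4$. For this pair, dual attainment is undecidable even for a continuous payoff, and duality with measurable potentials is false.
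\end{abstract}

\maketitle

\section{Introduction}

For probability measures $\mu_0,\dots,\mu_T$ on $\R^d$ and a Borel payoff $f\ge0$, Kellerer's theorem \cite{Kel} identifies the supremum of the expectations of $f$ over all couplings with the least price $\sum_t\int\varphi_t\,d\mu_t$ of a static position $\sum_t\varphi_t(x_t)\ge f$. Model-independent finance asks for the same statement when only martingale couplings are admitted and the hedger may also trade in the underlying. On the real line it was proved by Beiglb\"ock, Nutz and Touzi \cite{BNT} for one period, and by Nutz, Stebegg and Tan \cite{NST} for several. The hedging inequality then has to be read quasi-surely, and the $\varphi_t$ need not be integrable. For one period in $\R^d$, De March \cite{DM} obtained a version in which the $\varphi_t$ are not even required to be measurable. It covers $d\le2$, the case $d=3$ with an absolutely continuous target, and every $d$ under the continuum hypothesis. A weaker axiom, the existence of a medial limit, is used by Bartl and Kupper \cite{BK} to derive a semistatic superhedging duality from their pointwise bipolar theorem.

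We show that a medial limit suffices for all dimensions, horizons and marginals, and that no weaker axiom does. To state the result, let $\mu_0,\dots,\mu_T$ have finite first moments and increase in convex order, and let $\M=\M(\mu_0,\dots,\mu_T)$ be the nonempty, weakly compact set of martingale laws on $\Omega:=(\R^d)^{T+1}$ with these marginals. For a Borel function $f\colon\Omega\to\R\cup\{+\infty\}$ that is bounded from below, write $\langle f,P\rangle:=\int f\,dP$ and
\[ S(f):=\sup_{P\in\M}\langle f,P\rangle. \]
A \emph{superhedge} of $f$ is a function
\begin{equation}\label{eq:semistatic}
g(x)=\sum_{t=0}^T\varphi_t(x_t)+(h\cdot x)_T,\qquad (h\cdot x)_t:=\sum_{s=1}^t h_s(x_0,\dots,x_{s-1})\cdot(x_s-x_{s-1}),
\end{equation}
which, for every $P\in\M$, is measurable for the completion of $P$ and satisfies $g\ge f$ $P$-almost surely. Here the $\varphi_t$ and $h_t$ are arbitrary functions with values in $\R$ and $\R^d$. The \emph{price} of $g$ is $\sup_{P\in\M}\langle g,P\rangle$, and $D(f)$ is the infimum of the prices of all superhedges. Clearly $S(f)\le D(f)$. The definition is generous on purpose: the dual values in \cite{BNT,DM,NST} are at least $D(f)$, so a gap for $D$ is a gap for these formulations too.

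A \emph{medial limit} is a linear functional $\Lambda$ on $\ell^\infty$ with $\liminf\le\Lambda\le\limsup$ which is universally measurable on $[0,1]^\N$ and satisfies $\E[\Lambda(\xi_n)]=\Lambda(\E[\xi_n])$ for every sequence of $[0,1]$-valued random variables $\xi_n$.

\begin{theorem}\label{thm:main}
There are compactly supported probability measures $\mu,\nu$ on $\R^4$ in convex order, a bounded continuous function $f_0$ and a bounded Borel function $f_1$ on $\R^4\times\R^4$, such that the following are equivalent.
\begin{enumerate}[(i)]
\item A medial limit exists.
\item For all $d$, $T$ and all marginals in convex order, every Borel function $f$ that is bounded from below and has $S(f)<\infty$ admits a superhedge with price $S(f)$.
\item For the marginals $(\mu,\nu)$ one has $D(f_1)=S(f_1)$.
\item For the marginals $(\mu,\nu)$ the payoff $f_0$ admits a superhedge with price $S(f_0)$.
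\end{enumerate}
\end{theorem}

Medial limits exist under the continuum hypothesis and under Martin's axiom \cite{Mey,Nor}. Larson \cite{Lar} proved that under the filter dichotomy, which is consistent with ZFC \cite{BL}, there is no universally measurable finitely additive probability on $\N$ that vanishes on finite sets, and hence no medial limit. This gives:

\begin{corollary}\label{cor:indep}
If ZFC is consistent, then it neither proves nor refutes any of the statements \textup{(ii)}, \textup{(iii)} and \textup{(iv)}.
\end{corollary}

In particular, the set-theoretic hypothesis in \cite{DM} cannot be dropped. If the potentials are required to be measurable, as they are in \cite{BNT,NST}, the question has an answer in ZFC, and the answer is negative.

\begin{theorem}\label{thm:borel}
For the marginals $(\mu,\nu)$, admit only superhedges $g$ for which there is a Borel function equal to $g$ almost surely under every $P\in\M$. Then the infimum of their prices for $f_1$ is strictly larger than $S(f_1)$, and $f_0$ has no such superhedge with price $S(f_0)$.
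\end{theorem}

The two directions of Theorem \ref{thm:main} use different methods. For (i)$\Rightarrow$(ii) we apply the bipolar theorem of \cite{BK} to portfolios built from medial limits of calendar spreads. This yields more than (ii): the hedge holds pointwise on a set that does not depend on $f$, its cost is computed from the marginals, and polar sets reduce to one-period polar sets (Theorem \ref{thm:pointwise} and Corollary \ref{cor:polar}). For $T=1$ this part is close to \cite{DM}, from which we take the idea of passing to medial limits of tangent convex functions and recovering nonmeasurable potentials afterwards. Medial limits of trading strategies are used in \cite{BCK,BK}.

The converse is the main part of the paper. The faces of the cone of positive semidefinite $3\times3$ matrices reproduce the incidence between lines and points of the projective plane. We use them to build marginals on $\R^4$ whose martingale transports move mass from a line $v=c+mu$ to the points $(u,v)$ on it. Intercepts and ordinates carry a system of digits, and the difference of the $n$-th digits of $v$ and $c$ is, up to a fixed weight, of the form \eqref{eq:semistatic}. Every random sequence of signs occurs as the sequence of these differences under a part of some martingale transport. A nearly optimal superhedge has to act as a limit of the differences under all transports at once, and we extract a medial limit from it.

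For semicontinuous payoffs the absence of a duality gap is classical \cite{BHP,Zae}. The geometry of martingale transports in $\R^d$ is described in \cite{DMT,OS}, and dual attainment for several assets and periods with irreducible one-dimensional marginals is studied in \cite{CLS}. In ordinary transport with infinite costs, cocycles over an irrational rotation are known to obstruct measurable potentials \cite{AP,BLS}. Our obstruction is also a cocycle, but over an uncountable group, and no single measure dominates the relevant transports. We do not know whether dimension four is the smallest possible in Theorem \ref{thm:main}. For one period, dimensions one and two are excluded by \cite{BNT,DM}.

Section \ref{sec:duality} contains the pointwise duality. The marginals on $\R^4$ are constructed in Section \ref{sec:lines}, and Theorems \ref{thm:main} and \ref{thm:borel} are proved in Section \ref{sec:proof}. Section \ref{sec:plane} shows that already in the plane the price of an optimal superhedge has to be a supremum over models.

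\section{A pointwise duality for martingale transports}\label{sec:duality}

In this section we fix a medial limit $\Lambda$. For a sequence in $[0,+\infty]$ put $\Lambda(a_n):=\sup_k\Lambda(a_n\wedge k)$. This extension is monotone, additive and positively homogeneous, and it lies between $\liminf$ and $\limsup$. If $g_n\ge0$ are universally measurable, then so is $\Lambda(g_n)$, and monotone convergence gives
\begin{equation}\label{eq:fatou}
\langle\Lambda(g_n),P\rangle\le\Lambda(\langle g_n,P\rangle).
\end{equation}
On the vector space of real sequences with $\Lambda(|a_n|)<\infty$, the formula $\Lambda(a_n):=\Lambda(a_n^+)-\Lambda(a_n^-)$ defines a linear functional.

For $\chi\colon\R^d\to\R$ and $p\colon\R^d\to\R^d$ let
\[ \mathbf{T}_p\chi(x,y):=\chi(y)-\chi(x)-p(x)\cdot(y-x). \]
If $\chi$ is convex and Lipschitz and $p$ is a Borel subgradient, this is a nonnegative delta-hedged calendar spread, with cost $\int\chi\,d(\mu_t-\mu_{t-1})$ in period $t$. Let $\mathcal{T}_t$ be the smallest set of pairs $(\theta,a)$ that contains all these spreads with their costs, and contains $(\Lambda(\theta_n),\Lambda(a_n))$ whenever $(\theta_n,a_n)\in\mathcal{T}_t$ and $(a_n)$ is bounded. Write $\M_t:=\M(\mu_{t-1},\mu_t)$.

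\begin{lemma}\label{lem:spreads}
The set $\mathcal{T}_t$ is a convex cone. For $(\theta,a)\in\mathcal{T}_t$ the function $\theta\ge0$ is universally measurable, $\langle\theta,Q\rangle\le a$ for all $Q\in\M_t$, and $\theta=\mathbf{T}_p\chi$ on $\{\theta<\infty\}$ for some functions $\chi$ and $p$.
\end{lemma}
\begin{proof}
Each assertion holds for the spreads, so it is enough to see that it is preserved by medial limits. For sums, apply this principle to one summand at a time and use the additivity of $\Lambda$. The integral bound follows from \eqref{eq:fatou}.

For the last assertion, extend $\Lambda$ to a linear functional $\tilde\Lambda$ on all of $\R^\N$. Given $\chi_n,p_n$ for $\theta_n$, set $\chi:=\tilde\Lambda(\chi_n)$ and $p:=\tilde\Lambda(p_n)$. If $\Lambda(\theta_n(x,y))<\infty$, the indicator of $\{n:\theta_n(x,y)=\infty\}$ has medial limit zero, so changing a sequence on this set does not affect $\Lambda$. Hence $\Lambda(\theta_n(x,y))=\tilde\Lambda(\mathbf{T}_{p_n}\chi_n(x,y))=\mathbf{T}_p\chi(x,y)$.
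\end{proof}

For $Q\in\M_t$ choose a Borel kernel $Q_x$ with barycenter $x$ for every $x$, and let $E^Q(x)$ be the linear span of $\operatorname{supp}Q_x-x$. It is the range of the matrix $\int(y-x)(y-x)^\top(1+|y-x|^2)^{-1}Q_x(dy)$, so the orthogonal projection onto it is Borel in $x$. These spaces add up under countable mixtures of transports. Therefore some $Q^t\in\M_t$ maximizes $\int\dim E^Q\,d\mu_{t-1}$, and $E_t:=E^{Q^t}$ contains $E^Q$ almost everywhere for each $Q\in\M_t$. The Borel set
\[ V:=\{x\in\Omega: x_t-x_{t-1}\in E_t(x_{t-1})\text{ for }t=1,\dots,T\} \]
thus has full measure under every $P\in\M$.

If $Q^t_x(B)=1$, then finitely many points of $B\cap(x+E_t(x))$ have a convex hull that is a neighborhood of $x$ in $x+E_t(x)$. Otherwise some nonzero $w\in E_t(x)$ would satisfy $w\cdot(y-x)\ge0$ for $Q^t_x$-almost all $y$. The barycenter condition would force equality, contrary to the definition of $E_t(x)$.

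\begin{definition}
A portfolio is a function
\[ g(x)=\sum_{t=0}^Tu_t(x_t)+\sum_{t=1}^T\theta_t(x_{t-1},x_t)+(h\cdot x)_T, \]
where $u_t\colon\R^d\to[0,+\infty]$ is Borel and $\mu_t$-integrable, $(\theta_t,a_t)\in\mathcal{T}_t$, and the $h_t$ are universally measurable. Its cost is $\sum_t\langle u_t,\mu_t\rangle+\sum_ta_t$.
\end{definition}

If $g\ge0$ on $V$ and $P\in\M$, then $(h\cdot x)_T$ is the terminal value of a martingale transform and has an integrable negative part. It therefore has mean zero \cite[Theorems 1 and 2]{JS}, and $\langle g,P\rangle$ is at most the cost of $g$.

\begin{theorem}\label{thm:pointwise}
For every Borel $f\colon\Omega\to[0,+\infty]$ with $S(f)<\infty$ there is a portfolio $g$ with cost $S(f)$ such that $g\ge f$ on $V$.
\end{theorem}

\begin{lemma}\label{lem:closed}
Let $0\le f^n\uparrow f$, and let $g^n\ge f^n$ on $V$ for portfolios $g^n$ with bounded costs $b_n$. Then $g\ge f$ on $V$ for a portfolio $g$ with cost at most $\Lambda(b_n)$.
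\end{lemma}
\begin{proof}
After projecting, we may assume that $h^n_t$ takes values in $E_t(x_{t-1})$. Let $u_t,\theta_t,a_t$ be the medial limits of $u^n_t,\theta^n_t,a^n_t$. By \eqref{eq:fatou} their total cost is at most $\Lambda(b_n)$. Going backward in time, choose Borel sets $A_t$ with $\mu_t(A_t)=1$ on which $u_t$ is finite and Borel, such that
\[ Q^t_x\big(\{y\in A_t:\theta_t(x,y)<\infty\}\big)=1\quad\text{for all }x\in A_{t-1}. \]
Call $(x_0,\dots,x_t)$ good if $x_s\in A_s$, $x_s-x_{s-1}\in E_s(x_{s-1})$ and $\theta_s(x_{s-1},x_s)<\infty$ up to time $t$. Every good $(x_0,\dots,x_{t-1})$ has finitely many good one-step extensions $x^i$ such that the convex hull of their endpoints is a neighborhood of $x_{t-1}$ in $x_{t-1}+E_t(x_{t-1})$.

We claim that $\Lambda((h^n\cdot x)_t^-)<\infty$ for all good paths up to time $t$. For $t=T$ this follows from $g^n\ge0$. It passes from $t$ to $t-1$ because $(h^n\cdot x)_{t-1}$ is a convex combination of the $(h^n\cdot x^i)_t$ with weights independent of $n$. Moreover, for a constant $C$ independent of $n$,
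\[ |h^n_t|\le C\sum_i\big(h^n_t\cdot(x^i_t-x_{t-1})\big)^-\le C\sum_i\big((h^n\cdot x^i)_t^-+|(h^n\cdot x)_{t-1}|\big). \]
Forward induction now gives $\Lambda(|h^n_t|)<\infty$ along good paths. Define $h_t:=\Lambda(h^n_t)$ where $\Lambda(|h^n_t|)<\infty$, and $h_t:=0$ elsewhere. Taking medial limits in $g^n\ge f^n$ yields $g\ge f$ on good paths. After setting $u_t:=+\infty$ outside $A_t$, one has $g=+\infty$ on the rest of $V$.
\end{proof}

The next lemma is the classical duality of \cite{BHP,Zae} in the form we need.

\begin{lemma}\label{lem:continuous}
If $f\ge0$ is bounded and continuous and $S(f)<1$, then $f$ is dominated by a portfolio with cost less than one.
\end{lemma}
\begin{proof}
For a continuous function $k$ of linear growth on $\Omega$, let $\Phi(k)$ be the infimum of $\sum_t\langle\varphi_t,\mu_t\rangle$ over all $g\ge k$ of the form \eqref{eq:semistatic} with continuous $\varphi_t$ of linear growth and bounded continuous $h_t$. The functional $\Phi$ is finite and sublinear, so there is a linear $\ell\le\Phi$ with $\ell(f)=\Phi(f)$. It is positive, has the marginals $\mu_t$, and vanishes on the gains $(h\cdot x)_T$. If $k_n\downarrow0$ and $r\ge1$, then Dini's lemma gives $k_n\le1/r+C\sum_t(|x_t|-r)^+$ for large $n$, with $C$ depending only on $k_1$. Thus $\ell(k_n)\to0$, and by the Daniell--Stone theorem $\ell$ is integration against some $P\in\M$. Hence $\Phi(f)<1$.

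Take $(\varphi,h)$ that witnesses this. Put $\chi_0=\chi_{T+1}=0$, and for $t=T,\dots,1$ let $\chi_t$ be the convex envelope of $\varphi_t+\chi_{t+1}$. By backward induction,
\[ \sum_{s<t}\varphi_s(x_s)+(h\cdot x)_{t-1}+\chi_t(x_{t-1})\ge0\qquad\text{for }t=T+1,\dots,1, \]
since the inequality for $t+1$ provides an affine minorant of $\varphi_t+\chi_{t+1}$. Each $\chi_t$ is therefore finite, convex and of linear growth, hence Lipschitz. The functions $u_t:=\varphi_t+\chi_{t+1}-\chi_t$ are nonnegative, and
\[ \sum_{t=0}^T\varphi_t(x_t)=\sum_{t=0}^Tu_t(x_t)+\sum_{t=1}^T\big(\chi_t(x_t)-\chi_t(x_{t-1})\big). \]
Adding subgradients of the $\chi_t$ to $h$ gives the required portfolio.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
For a set $H$ of Borel functions $\Omega\to[0,+\infty]$, let $H^\circ$ be the set of finite positive measures $\rho$ with $\langle k,\rho\rangle\le1$ for all $k\in H$, and let $H^{\circ\circ}$ be the set of Borel $k\ge0$ with $\langle k,\rho\rangle\le1$ for all $\rho\in H^\circ$. By \cite[Theorem 1]{BK}, one has $H=H^{\circ\circ}$ provided that $H$ is nonempty, convex, closed under passing to smaller functions and under $\liminf$, and $(H\cap C_b)^\circ=(H\cap U_b)^\circ$. Here $C_b$ and $U_b$ are the bounded continuous and the bounded upper semicontinuous functions.

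Let $H$ consist of the Borel functions $k\ge0$ that are dominated on $V$ by a portfolio with cost at most one. It is closed under $\liminf$ by Lemma \ref{lem:closed}, applied to $\inf_{m\ge n}k_m$. The set
\[ \mathcal{D}:=\{\rho:0\le\rho\le P\text{ for some }P\in\M\} \]
is convex, weakly compact and contained in $H^\circ$. For a finite positive measure $\rho\notin\mathcal{D}$, separation gives $k\in C_b$ with $\langle k,\rho\rangle>\sup_{\rho'\in\mathcal{D}}\langle k,\rho'\rangle=S(k^+)$. After scaling, $S(k^+)<1<\langle k^+,\rho\rangle$, so that $\rho\notin(H\cap C_b)^\circ$ by Lemma \ref{lem:continuous}. Thus $H$, $H\cap U_b$ and $H\cap C_b$ all have the polar $\mathcal{D}$, and $H=\{k\ge0:S(k)\le1\}$.

If $S(f)>0$, the theorem follows by scaling. If $S(f)=0$, then $f$ is dominated at cost at most $1/n$ for every $n$, and Lemma \ref{lem:closed} applies with $f^n=f$.
\end{proof}

\begin{corollary}\label{cor:polar}
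A Borel set $B\subset\Omega$ is null for all $P\in\M$ if and only if $B\subset\bigcup_t\{(x_{t-1},x_t)\in N_t\}$ for universally measurable sets $N_t$ that are null for all $Q\in\M_t$.
\end{corollary}
\begin{proof}
Sufficiency is clear. For necessity, apply Theorem \ref{thm:pointwise} to $+\infty1_B$, and let $N_t$ be the set of $(x,y)$ with $y-x\notin E_t(x)$ or $u_{t-1}(x)+u_t(y)+\theta_t(x,y)=+\infty$.
\end{proof}

\section{Martingale transports between lines and points}\label{sec:lines}

From now on no medial limit is assumed. In this section and the next, $C$ denotes constants that depend only on the fixed objects constructed here. We start with a system of digits.

\begin{lemma}\label{lem:digits}
There are $\varepsilon_n>0$ with $\sum_n\varepsilon_n\le1/2$ and the following property. Put $e_j:=\varepsilon_n\varepsilon_k$ for $1\le n\le k$ and $j=k(k-1)/2+n$. Then for every integer sequence $c_j=O(3^j)$ the series $\sum_jc_je_j$ converges absolutely, and its sum determines the sequence.
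\end{lemma}
\begin{proof}
Let $N_k:=k(k+1)/2$ and $r_0:=1/2$. Choose $\varepsilon_k>0$ inductively, transcendental over $\mathbb{Q}(\varepsilon_1,\dots,\varepsilon_{k-1})$ and with $k4^{N_k}\varepsilon_k\le2^{-k}\min_{l<k}r_l$. Then let $r_k>0$ be the minimum of $|\sum_{j\le N_k}c_je_j|$ over all nonzero integer vectors with entries bounded by $4^{N_k}$. If $c_j=O(3^j)$ is not the zero sequence and $l$ is large, then
\[ \sum_{j>N_l}|c_j|e_j\le\sum_{k>l}k4^{N_k}\varepsilon_k<r_l\le\Big|\sum_{j\le N_l}c_je_j\Big|.\qedhere \]
\end{proof}

These sums form a $\sigma$-compact subgroup $G$ of $\R$, on which the digits $c\mapsto c_j$ are additive and Borel. We write $d_n(c)$ for the digit that belongs to $\varepsilon_n^2$. Let $\gamma$ be the law with independent digits and $\gamma(c_j=i)$ proportional to $\exp(-2^{-j}|i|)$ for $i\in\mathbb{Z}$. It is concentrated on $G$ by the Borel--Cantelli lemma, and it has a finite second moment because $\sum_j2^je_j<\infty$. If $\tau\in G$ has bounded digits, the law $\gamma_\tau$ of $c+\tau$ is equivalent to $\gamma$, and
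\begin{equation}\label{eq:density}
\Big|\log\frac{d\gamma_\tau}{d\gamma}\Big|\le\sum_j2^{-j}|\tau_j|.
\end{equation}

For a bounded sequence $a$ write $[a]:=\sum_na_n\varepsilon_n$. Products of sequences are taken termwise. Put
\[ U_0:=\{0,\varepsilon_1,\varepsilon_2,\dots\},\qquad U_1:=\{[a]:a\in\{-1,1\}^\N\},\qquad U:=U_0\cup U_1. \]
For $m,u\in U$ the product $mu$ lies in $G$, has digits bounded by $2$, and satisfies $|d_n(mu)|\le1$. One has $d_n([a][b])=a_nb_n$, whereas $d_n(mu)\to0$ if $m$ or $u$ lies in $U_0$. In particular, the compact sets $U_0$ and $U_1$ are disjoint. From now on $a$ is uniformly distributed on $\{-1,1\}^\N$, and we define the finite measures
\[ \lambda_0:=\delta_0+\sum_n2^{-n/2}\delta_{\varepsilon_n},\qquad\lambda:=\lambda_0+\operatorname{law}([a]). \]

We next describe lines and points in homogeneous coordinates. Let $\mathcal{K}$ consist of the vectors $(c,m,-1)$ with $c\in\R$ and $m\in U$, which represent the lines $v=c+mu$, and of the two vertical lines $k_i:=(i,-1,0)$, $i=2,3$. Let $\mathcal{P}$ consist of the points $(1,u,v)$ with $u\in U\cup\{2,3\}$ and $v\in\R$, and of the point $p_\infty:=(0,0,1)$ at which the vertical lines meet. A pair $(k,p)\in\mathcal{K}\times\mathcal{P}$ is \emph{incident} if $k\cdot p=0$. The incident pairs with a nonvertical line are
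\[ \iota(m,u,c):=\big((c,m,-1),(1,u,c+mu)\big). \]
Let $R^1$ be the sum of the following measures on incident pairs:
\begin{enumerate}[ $\bullet$]
\item the image under $\iota$ of $\big(\lambda\otimes(\lambda_0+\delta_2+\delta_3)+\delta_0\otimes\lambda\big)\otimes\gamma$,
\item for $i=2,3$, the image of $\lambda\otimes\gamma$ under $(m,c)\mapsto(k_i,(1,i,c+mi))$,
\item for $i=2,3$, a unit mass at $(k_i,p_\infty)$.
\end{enumerate}
For a Borel probability $\zeta$ on $\{-1,1\}^\N$, let $\pi^\zeta$ be the law of $([a],[za])$, where $z\sim\zeta$ is independent of $a$. Both of its marginals equal $\operatorname{law}([a])$. We write $\pi^z$ if $\zeta=\delta_z$, and set
\[ R^0:=R^1+\iota_\#(\pi^{-\mathbf{1}}\otimes\gamma), \]
where $\mathbf{1}=(1,1,\dots)$. Finally, let $\mathcal{R}$ be the set of finite positive measures $R$ on $\mathcal{K}\times\mathcal{P}$ which integrate $|p|^2$ and satisfy
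\begin{equation}\label{eq:constraints}
\int\big(\psi(p)+B_k(p)\big)\,dR=\int\big(\psi(p)+B_k(p)\big)\,dR^0
\end{equation}
for all bounded Borel $\psi$ and all families $(B_k)$ of quadratic forms on $\R^3$ with bounded Borel coefficients. The choice $B_k(p)=(k\cdot p)^2/|k|^2$ shows that every $R\in\mathcal{R}$ is concentrated on incident pairs. Put $w(p):=|p|^2/\int|p'|^2\,R^0(dk,dp')$.

\begin{lemma}\label{lem:embedding}
There are compactly supported $\mu,\nu$ on $\R^4$ and Borel injections $X\colon\mathcal{K}\to\R^4$, $Y\colon\mathcal{P}\to\R^4$ such that
\[ \M(\mu,\nu)=\{(X,Y)_\#(wR):R\in\mathcal{R}\}. \]
For a function $g$ on $\R^4\times\R^4$ put $\bar g(k,p):=w(p)g(X(k),Y(p))$. If $g$ is of the form \eqref{eq:semistatic}, then $\bar g(k,p)=\psi(p)+B_k(p)$ for a function $\psi$ and quadratic forms $B_k$.
\end{lemma}
\begin{proof}
The matrix $J:=\operatorname{diag}(1,-2,1)$ has trace zero and satisfies $k^\top Jk>0$ for all $k\in\mathcal{K}$. Identify $\R^4$ with the affine space of symmetric $3\times3$ matrices of trace one, taken modulo $\R J$. If $Ak=0$ for some $k\in\mathcal{K}$ and $A+sJ$ is positive semidefinite, then $s\ge0$. Consequently:
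\begin{equation}\label{eq:inj}
\parbox{0.8\textwidth}{two positive semidefinite matrices which agree modulo $\R J$, and each of which annihilates an element of $\mathcal{K}$, are equal.}
\end{equation}
Let $\alpha$ be the measure on $\mathcal{K}$ given by $\lambda(dm)\gamma(dc)$ together with unit masses at $k_2,k_3$. Let $A_k$ be the density of the $\mathcal{K}$-marginal of $pp^\top R^0$ with respect to $\alpha$. For $k=(c,m,-1)$ we use the version
\begin{equation}\label{eq:Ak}
A_k=\int pp^\top\,\big(\lambda_0+\delta_2+\delta_3+1_{\{0\}}(m)\lambda+1_{U_1}(m)\delta_{-m}\big)(du),\quad p=(1,u,c+mu).
\end{equation}
Each $A_k$ is positive semidefinite with kernel $\R k$. Let $X(k)$ and $Y(p)$ be the classes of $A_k/\tr A_k$ and $pp^\top/|p|^2$. Both maps are bounded, and they are injective by \eqref{eq:inj}. By \eqref{eq:constraints}, the measures $(X,Y)_\#(wR)$ with $R\in\mathcal{R}$ are martingale laws with common marginals, which we call $\mu$ and $\nu$.

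Conversely, every $P\in\M(\mu,\nu)$ equals $(X,Y)_\#(wR)$ for a measure $R$ with the same $\mathcal{P}$-marginal as $R^0$. The martingale property says that under $wR$ the conditional mean of $pp^\top/|p|^2$ given $k$ is $A_k/\tr A_k+s(k)J$ for some function $s$. As noted above, $s\ge0$. The law of $k$ and the unconditional mean of $pp^\top/|p|^2$ are the same as under $wR^0$. Hence $s=0$ almost surely, and $R\in\mathcal{R}$.

The last assertion holds because an affine function of $Y(p)$, multiplied by $|p|^2$, is a quadratic form in $p$.
\end{proof}

Let $q(u):=(u-2)(u-3)$. It lies between $3$ and $9$ on $U$, and it is the value at $(1,u,v)$ of the quadratic form $(p_2-2p_1)(p_2-3p_1)$, which vanishes on both vertical lines. We prescribe the payoffs on incident pairs by
\begin{equation}\label{eq:payoffs}
\bar f_0(\iota(m,u,c)):=-q(u)1_{U_1\times U_1}(m,u),\qquad
\bar f_1(\iota(m,u,c)):=q(u)\liminf_nd_n(mu)
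\end{equation}
for $u\in U$, and by $\bar f_0=\bar f_1=0$ if the point lies on $k_2$ or $k_3$. Then $\bar f_0\le\bar f_1$, with equality $R^0$-almost everywhere, and both vanish $R^1$-almost everywhere.

\begin{lemma}\label{lem:payoffs}
There are a bounded continuous $f_0$ and a bounded Borel $f_1$ on $\R^4\times\R^4$ with these values, and $S(f_0)=S(f_1)=\int\bar f_0\,dR^0$.
\end{lemma}
\begin{proof}
Extend $f_1$ by zero. For $f_0$, by Tietze's theorem it suffices to show that $\bar f_0(k^n,p^n)/w(p^n)$ converges whenever the pairs $(k^n,p^n)$ are incident and $(X(k^n),Y(p^n))$ converges. The map $Y$ is a homeomorphism onto its image if $\mathcal{P}$ is regarded as the one-point compactification of $\mathcal{P}\setminus\{p_\infty\}$. So $p^n$ converges there. If its limit lies on a vertical line, the quotients tend to zero. Otherwise the $k^n$ are eventually nonvertical and bounded. By \eqref{eq:Ak}, along any subsequence with $k^n\to k$ and $A_{k^n}\to A$, the matrix $A$ is positive semidefinite with kernel $\R k$. By \eqref{eq:inj}, $A/\tr A$, and hence $k$, is determined by $\lim_nX(k^n)$. Thus $k^n$ converges, and so do the quotients, since $U_1$ is open and closed in $U$.

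For $R\in\mathcal{R}$, with all integrals taken over the pairs with $u\in U$,
\[ \int q(u)d_n(mu)\,dR=\int q(u)d_n(v)\,dR-\int q(u)d_n(c)\,dR. \]
By \eqref{eq:constraints} the images of $q(u)R$ under $v$ and under $c$ do not depend on $R$, and they integrate $d_n$ by \eqref{eq:density}. So the left-hand side does not depend on $R$. For $R=R^0$ it tends to $\int\bar f_0\,dR^0$. Fatou's lemma gives $\int\bar f_0\,dR\le\int\bar f_1\,dR\le\int\bar f_0\,dR^0$.
\end{proof}

It remains to show that $\mathcal{R}$ is large. For $m,u\in U$ and $c\in\R$ consider the second divided difference
\[ \kappa(m,u,c):=\frac1{q(u)}\Big(\delta_{\iota(m,u,c)}-(3-u)\delta_{\iota(m,2,c)}-(u-2)\delta_{\iota(m,3,c)}\Big). \]
Applied to a quadratic polynomial in the abscissa, it returns the leading coefficient, whatever the value of $u$. For $\xi=(m,u,c)$ and $v=c+mu$ we define a finitely supported signed measure $\sigma_\xi$ in three steps. Start with
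\[ \kappa(m,u,c)-\kappa(m,0,c)-\kappa(0,u,v)+\kappa(0,0,v). \]
For each of its atoms $(k,p)$ with $p$ on a vertical line $k_i$, add the opposite mass at $(k_i,p)$. Finally add $s(\delta_{(k_3,p_\infty)}-\delta_{(k_2,p_\infty)})$, with $s$ chosen so that $\int_{\{k=k_3\}}p_3^2\,d\sigma_\xi=0$. Then $|s|\le C(1+c^2)$. We split off the first atom and write
\[ \sigma_\xi=q(u)^{-1}\delta_{\iota(\xi)}+\sigma'_\xi. \]

\begin{lemma}\label{lem:gadget}
\begin{enumerate}[(a)]
\item For every function $\psi\colon\mathcal{P}\to\R$ and all quadratic forms $B_k$ there is a quadratic form $Q$ such that $F(v):=(\psi+Q)(1,0,v)/6$ satisfies
\[ \int\big(\psi(p)+B_k(p)\big)\,d\sigma_\xi=F(c+mu)-F(c)\quad\text{for all }\xi=(m,u,c). \]
\item For every $\zeta$,
\[ \int|\sigma'_\xi|\,(\pi^\zeta\otimes\gamma)(d\xi)\le CR^1\quad\text{and}\quad\int|\sigma_\xi|\,(\lambda\otimes\lambda_0\otimes\gamma)(d\xi)\le CR^1. \]
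\end{enumerate}
\end{lemma}
\begin{proof}
(a) On $k_3$ one has $p_2-2p_1=p_1$. So we can choose $Q=B_{k_2}+(p_2-2p_1)(s_1p_1+s_3p_3)$ such that $B_{k_2}-Q$ vanishes on $k_2$ and $B_{k_3}-Q$ is a multiple of $p_3^2$ on $k_3$. Then $B_k-Q$ has $\sigma_\xi$-integral zero on both vertical lines. On nonvertical lines the divided differences cancel in pairs. What remains is the integral of $\psi+Q$ against the $\mathcal{P}$-marginal of $\sigma_\xi$, which is $(\delta_{(1,0,v)}-\delta_{(1,0,c)})/6$.

(b) Under either measure, the laws of $(m,c)$ and of $(u,v)$ are at most $C\lambda\otimes\gamma$ by \eqref{eq:density}. On nonvertical lines, $\sigma'_\xi$ has bounded masses at $\iota(0,u,v)$ and at $\iota(m,i,c)$, $\iota(0,i,v)$ for $i=0,2,3$. After integration these are dominated by a multiple of the first part of $R^1$. Their copies on the vertical lines are dominated by a multiple of the second part. The masses at $p_\infty$ are dominated by a multiple of the third, since $\gamma$ has a second moment. Under $\lambda\otimes\lambda_0\otimes\gamma$, the first part of $R^1$ also dominates the atom at $\iota(\xi)$.
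\end{proof}

We call $\zeta$ \emph{centered} if every coordinate has mean zero.

\begin{lemma}\label{lem:perturb}
There is $\eta>0$ with the following property. For every centered $\zeta$ there is a signed measure $\Gamma^\zeta$ with $|\Gamma^\zeta|\le C\lambda_0\otimes\lambda_0\otimes\gamma$ such that
\[ R^\zeta:=R^0+\eta\int\sigma_\xi\,(\pi^\zeta\otimes\gamma-\Gamma^\zeta)(d\xi) \]
belongs to $\mathcal{R}$ and satisfies $R^\zeta\ge\frac\eta9\,\iota_\#(\pi^\zeta\otimes\gamma)$.
\end{lemma}
\begin{proof}
Let $\tau\in G$ have digits bounded by $2$, and put $\tau^j:=\sum_{i>j}\tau_ie_i$. Define $\phi^\tau_j$ by
\[ \phi^\tau_j\gamma:=\sum_{0\le i<\tau_j}\gamma_{\tau^j+ie_j}-\sum_{\tau_j\le i<0}\gamma_{\tau^j+ie_j}. \]
Then $|\phi^\tau_j-\tau_j|\le C2^{-j}$ by \eqref{eq:density}. For a $\gamma$-integrable Borel function $F$, telescoping gives
\[ \langle F,\gamma_\tau\rangle-\langle F,\gamma_{\tau^N}\rangle=\sum_{j\le N}\int\big(F(c+e_j)-F(c)\big)\phi^\tau_j(c)\,\gamma(dc), \]
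and $\langle F,\gamma_{\tau^N}\rangle\to\langle F,\gamma\rangle$ uniformly in $\tau$.

The digits of $[a][za]$ are $z_n$ and $a_na_k(z_n+z_k)$ for $n<k$. They all have mean zero, so that $\phi_j:=\int\phi_j^{mu}\,\pi^\zeta(dm,du)$ satisfies $|\phi_j|\le C2^{-j}$. With $e_j=\varepsilon_n\varepsilon_k$ as in Lemma \ref{lem:digits}, set
\[ \Gamma^\zeta:=\sum_j\delta_{(\varepsilon_n,\varepsilon_k)}\otimes\phi_j\gamma. \]
The bound on $|\Gamma^\zeta|$ follows from $j\ge k\ge(n+k)/2$. Integrating the telescoping identity and letting $N\to\infty$ yields
\[ \int\big(F(c+mu)-F(c)\big)\,d(\pi^\zeta\otimes\gamma-\Gamma^\zeta)=0. \]
For the test functions in \eqref{eq:constraints}, the function $F$ in Lemma \ref{lem:gadget}(a) is Borel and of quadratic growth. Hence $R^\zeta$ satisfies \eqref{eq:constraints}. By Lemma \ref{lem:gadget}(b) one has $R^\zeta\ge R^0-C\eta R^1+\frac\eta9\iota_\#(\pi^\zeta\otimes\gamma)$, and it remains to take $\eta:=1/C$.
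\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

We first turn a nearly optimal superhedge into a finitely additive set function, and then turn this set function into a medial limit. A set $A\subset\N$ is identified with the sign sequence $z^A:=2\cdot1_A-\mathbf{1}$. We say that $\fm\colon2^\N\to\R$ is \emph{almost medial} if it is bounded, finitely additive and universally measurable, vanishes on finite sets, and satisfies
\[ \fm(\N)\ge0.9\qquad\text{and}\qquad\E[\fm(A)]\le0.6 \]
for every random set $A$ that contains each $n$ with probability $1/2$.

\begin{proposition}\label{prop:charge}
There is $\delta_0>0$ with the following property. If $f_1$ has a superhedge $g$ with price at most $S(f_1)+\delta_0$, or if $f_0$ has a superhedge $g$ with price $S(f_0)$, then an almost medial set function exists. It can be chosen Borel if $g$ is as in Theorem \ref{thm:borel}.
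\end{proposition}
\begin{proof}
Let $f$ be the payoff in question, and let $\delta:=\delta_0\le1$ in the first case and $\delta:=0$ in the second. The constants below do not depend on $g$, $\delta$ or $\zeta$.

\emph{Step 1: the cocycle.} By Lemma \ref{lem:payoffs},
\[ \int\bar g\,dR\le\int\bar f\,dR^0+\delta\le\int\bar g\,dR^0+\delta\quad\text{for all }R\in\mathcal{R}. \]
In particular $\int|\bar g-\bar f|\,dR^0\le\delta$ and $\int|\bar g|\,dR^1\le\delta$. By Lemmas \ref{lem:embedding} and \ref{lem:gadget}(a) there is a function $F\colon\R\to\R$, possibly not measurable, such that
\[ K(\xi):=\int\bar g\,d\sigma_\xi=F(c+mu)-F(c)\quad\text{for all }\xi=(m,u,c). \]
Write $K(\xi)=\bar g(\iota(\xi))/q(u)+K'(\xi)$, where $K'(\xi):=\int\bar g\,d\sigma'_\xi$. By Lemma \ref{lem:gadget}(b), the following integrands are measurable for the completed measures, and
\begin{equation}\label{eq:small}
\int|K'|\,d(\pi^\zeta\otimes\gamma)+\int|K|\,d(\lambda\otimes\lambda_0\otimes\gamma)+\int|K+1|\,d(\pi^{-\mathbf{1}}\otimes\gamma)\le C\delta.
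\end{equation}

Let $\zeta$ be centered. By Lemma \ref{lem:perturb}, $K$ is integrable for the completion of $\pi^\zeta\otimes\gamma$, and almost everywhere
\begin{equation}\label{eq:lower}
K\ge(\bar f\circ\iota)/q-|K'|\ge-1-|K'|.
\end{equation}
Moreover $\eta\int K\,d(\pi^\zeta\otimes\gamma-\Gamma^\zeta)=\int\bar g\,d(R^\zeta-R^0)\le\delta$. Together with \eqref{eq:small} this gives $\int K\,d(\pi^\zeta\otimes\gamma)\le C\delta$, and then \eqref{eq:lower} gives
\begin{equation}\label{eq:L1}
\int|K|\,d(\pi^\zeta\otimes\gamma)\le C.
\end{equation}
An arbitrary $\zeta$ is at most twice its symmetrization, which is centered. So the measurability of $K$, as well as \eqref{eq:lower} and \eqref{eq:L1}, hold for every $\zeta$. By Fubini's theorem the bounded function $L(z):=\int K\,d(\pi^z\otimes\gamma)$ is universally measurable, and
\begin{equation}\label{eq:L}
L\ge-1-C\delta,\qquad L(-\mathbf{1})\le-1+C\delta,\qquad\int L\,d\zeta\le C\delta\ \text{ for centered }\zeta.
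\end{equation}
If $g$ is as in Theorem \ref{thm:borel}, then replacing it by a real-valued Borel version in the definition of $K$ does not change $L$. In that case $L$ is Borel.

\emph{Step 2: additivity.} Put $b(A):=(L(z^A)-L(z^\emptyset))/2$. We claim that for disjoint $A$ and $B\ne\emptyset$,
\begin{equation}\label{eq:additive}
|b(A\cup B)-b(A)-b(B)|\le C2^{-\min B}.
\end{equation}
For fixed $a$ let $\tau_A:=[a][z^Aa]$ and $K_A(c):=F(c+\tau_A)-F(c)$. The number
\[ \beta:=\tau_{A\cup B}-\tau_A=\tau_B-\tau_\emptyset=2[a][1_Ba] \]
has digits bounded by $4$, and $\beta_j=0$ for $j<\min B$. So $|d\gamma_\beta/d\gamma-1|\le C2^{-\min B}$ by \eqref{eq:density}. Since
\[ (K_{A\cup B}-K_B)(c)=(K_A-K_\emptyset)(c+\beta), \]
the claim follows by integrating over $c$ and $a$ and using \eqref{eq:L1}.

By \eqref{eq:additive}, $\sum_{n\in A}b(\{n\})$ differs from $b(A)$ by at most $C$ for every finite $A$. As $b$ is bounded, $\sum_n|b(\{n\})|<\infty$. Writing $A_N:=A\cap[N,\infty)$, one has $|b(A_N)-b(A_{N+1})|\le|b(\{N\})|+C2^{-N}$. Hence
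\[ \fm(A):=\lim_Nb(A_N) \]
exists. It is bounded, vanishes on finite sets, and is additive by \eqref{eq:additive}. It is universally measurable, and it is Borel if $L$ is.

\emph{Step 3: the two inequalities.} By \eqref{eq:additive} and \eqref{eq:L},
\[ 2\fm(A)=\lim_N\big(L(z^A)-L(z^{A\setminus A_N})\big)\le L(z^A)+1+C\delta. \]
So $\E[\fm(A)]\le1/2+C\delta$ whenever the law of $z^A$ is centered.

Now let $z:=z^{[N,\infty)}$. If $f=f_1$, then $L(z)\ge1-C\delta$ by \eqref{eq:payoffs}, \eqref{eq:small} and \eqref{eq:lower}. If $f=f_0$, then $\delta=0$, and \eqref{eq:small} shows that for almost every $a$ and all $n$,
\[ F(\cdot+\varepsilon_n[a])=F\quad\text{and}\quad F(\cdot-[a]^2)=F-1\qquad\gamma\text{-almost everywhere}. \]
These translations preserve $\gamma$-null sets, and $[a][za]=[a]^2-2\sum_{n<N}a_n\varepsilon_n[a]$. Hence $L(z)=1$. In both cases \eqref{eq:L} gives $\fm(\N)\ge1-C\delta$. It remains to choose $\delta_0$ with $C\delta_0\le0.1$.
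\end{proof}

\begin{proposition}\label{prop:extract}
If an almost medial set function exists, then a medial limit exists.
\end{proposition}
\begin{proof}
Let $A$ be a random set with $p_n:=\mathbb{P}(n\in A)\le p$ for all $n$. With $W$ uniform on $[0,1]$, the set $A':=\{n:p_n>W\}$ is empty with probability at least $1-p$. A fair random choice between $A$ and $\N\setminus A'$ contains each $n$ with probability $1/2$. Therefore $\E[\fm(A)]+\fm(\N)-\E[\fm(A')]\le1.2$, so that $\E[\fm(A)]\le0.3+p\|\fm\|$.

Let $\fn$ be the positive part of $\fm$, and choose sets $B_j$ with $\fm(B_j)\to\fn(\N)$. Then $\fm(A\cap B_j)\to\fn(A)$ uniformly in $A$. Hence $\fn$ is universally measurable, $\fn(\N)\ge0.9$, and
\begin{equation}\label{eq:rare}
\E[\fn(A)]\le0.3+\|\fm\|\sup_n\mathbb{P}(n\in A)\quad\text{for every random set }A.
\end{equation}

Regard $\fn$ as a Radon measure on the Stone--\v{C}ech compactification $\beta\N$, and bounded sequences as continuous functions on $\beta\N$. For $\varphi\in L^1(\fn)$ the map $\xi\mapsto\int\xi\varphi\,d\fn$ is universally measurable on $[-1,1]^\N$. To see this, approximate $\varphi$ in $L^1(\fn)$ by sequences with finitely many values, and approximate $\xi$ uniformly by rounding. For a uniformly bounded random sequence $\xi$ we can thus define $\mathcal{E}\xi\in L^\infty(\fn)$ by
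\[ \int(\mathcal{E}\xi)\varphi\,d\fn=\E\Big[\int\xi\varphi\,d\fn\Big]\quad\text{for all }\varphi\in L^1(\fn). \]
The operator $\mathcal{E}$ is linear and positive, fixes deterministic sequences, and depends only on the law of $\xi$. By Fubini's theorem, $\mathcal{E}(\xi\xi')=\mathcal{E}\xi\,\mathcal{E}\xi'$ for independent $\xi,\xi'$.

Let $Z$ be the $\fn$-essential union of the sets $\{\mathcal{E}\xi\ne0\}$, where $\xi$ runs through the random elements of $[-1,1]^\N$ whose coordinates have mean zero. We claim that $\fn(Z)\le0.3$. It suffices to prove this bound for $Z_0:=\{\max_{i\le l}|\mathcal{E}\xi^i|>2r\}$, given finitely many such $\xi^1,\dots,\xi^l$ and $r\in(0,1)$. Let $\tilde\xi^i$ be the average of $N$ independent copies of $\xi^i$, and put $A:=\{n:\max_i|\tilde\xi^i_n|>r\}$. Chebyshev's inequality gives $\mathbb{P}(n\in A)\le l/(Nr^2)$. On the other hand,
\[ |\mathcal{E}\xi^i|=|\mathcal{E}\tilde\xi^i|\le r+\mathcal{E}1_A, \]
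so that $\mathcal{E}1_A\ge r$ on $Z_0$. The union $A^\ast$ of $M$ independent copies of $A$ satisfies $\mathcal{E}1_{A^\ast}=1-(1-\mathcal{E}1_A)^M$. By \eqref{eq:rare},
\[ \big(1-(1-r)^M\big)\fn(Z_0)\le\E[\fn(A^\ast)]\le0.3+\|\fm\|\frac{Ml}{Nr^2}. \]
Letting $N\to\infty$ and then $M\to\infty$ proves the claim.

Thus $\fn(Z^c)>0$, and we may set $\Lambda(\xi):=\fn(Z^c)^{-1}\int_{Z^c}\xi\,d\fn$. This functional is linear and universally measurable. It lies between $\liminf$ and $\limsup$ because $\fn$ vanishes on finite sets. For a random element $\xi$ of $[0,1]^\N$ one has $\mathcal{E}(\xi-\E[\xi])=0$ on $Z^c$, that is, $\E[\Lambda(\xi)]=\Lambda(\E[\xi])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\mu,\nu,f_0,f_1$ from Section \ref{sec:lines}. Assume (i). To prove (ii) we may add a constant and suppose that $f\ge0$. The portfolio $g$ from Theorem \ref{thm:pointwise} satisfies $g\ge f$ almost surely and $\langle g,P\rangle\le S(f)$ for every $P\in\M$. By Lemma \ref{lem:spreads}, it agrees on $\{g<\infty\}$ with a function of the form \eqref{eq:semistatic}, which is then a superhedge with price $S(f)$.

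Clearly (ii) implies (iii) and (iv). Each of (iii) and (iv) implies (i) by Propositions \ref{prop:charge} and \ref{prop:extract}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel}]
If either assertion failed, Proposition \ref{prop:charge} would give a Borel almost medial set function $\fm$. It is invariant under finite modifications, so by the topological zero-one law \cite[Theorem 8.47]{Kec} it equals a constant $s$ on a comeager subset of $2^\N$. For $l=2,3$, the maps that send an element of $\{1,\dots,l\}^\N$ to one of its level sets are continuous and open. Hence $\N$ has a partition into $l$ sets that all belong to this comeager set. It follows that $2s=3s=\fm(\N)\ge0.9$, a contradiction.
\end{proof}

\section{Model-dependent prices in the plane}\label{sec:plane}

On the real line the optimal superhedge of \cite{BNT} has the same expectation under all $P\in\M$. As a result, there is a set on which a martingale transport is concentrated if and only if it is optimal. Both statements fail in the plane, regardless of set theory. This explains the supremum in our definition of the price.

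\begin{proposition}\label{prop:plane}
There are $\mu,\nu$ on $\R^2$, a bounded continuous payoff $f$, and $P,P^\ast\in\M(\mu,\nu)$ with $P\ll P^\ast$, such that $P^\ast$ is optimal and $P$ is not. Every superhedge $g$ with price $S(f)$ satisfies $\langle g,P\rangle<\langle g,P^\ast\rangle$.
\end{proposition}
\begin{proof}
Let $w_1,w_2,w_3$ be unit vectors with sum zero. For $k\ge0$ put $y_{k,i}:=(-3)^kw_i$, and let $\rho_k$ be the uniform law on these three points. For $k\ge1$ the point $-y_{k,i}/2$ is the barycenter of both
\[ \tfrac{15}{16}\delta_{y_{k-1,i}}+\tfrac1{16}\delta_{y_{k+1,i}}\qquad\text{and}\qquad\tfrac12\sum_{j\ne i}\delta_{y_{k,j}}. \]
With $i$ chosen uniformly, these kernels define a radial martingale law $P^{\rm rad}_k$ and a tangential one $P^{\rm tan}_k$. The measures
\[ A:=\tfrac1{16}\delta_0\otimes\rho_1+\sum_{k\ge1}15^{-k}P^{\rm rad}_k,\qquad B:=\tfrac1{16}\delta_0\otimes\rho_0+\sum_{k\ge1}15^{-k}P^{\rm tan}_k \]
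have the same first marginal, and both have the second marginal $\frac1{16}\rho_0+\sum_{k\ge1}15^{-k}\rho_k$. Define $B'$ like $B$, with $16^{-k}$ in place of $15^{-k}$. Let $P^\ast$ and $P$ be the normalizations of $A+B'$ and $B+B'$. They have common marginals $\mu,\nu$, and $P\ll P^\ast$. The supports of $\mu$ and $\nu$ are closed and discrete, so there is a bounded continuous $f$ that agrees with $1_{\{x=0,\,|y|=3\}}$ on their product. Then $\langle f,P\rangle=0<\langle f,P^\ast\rangle$.

To show that $P^\ast$ is optimal, consider for $k\ge1$ the affine functions
\[ \ell_{k,i}(y):=15^{k-1}\big(28(-3)^{1-k}w_i\cdot y-27\big). \]
One has $28\cdot3^l-27\le15^l$ for even $l\in\mathbb{Z}$ and $14\cdot3^l-27\le15^l$ for odd $l$, with equality for $l=0,1,2$. Hence $\ell_{k,i}(y_{n,j})\le15^n$, with equality at the four points charged by the two kernels above. Let $\chi_n$ be the maximum of $1$ and all $\ell_{k,i}$ with $k\le n$, and let $p$ be a subgradient of $\chi_n$ with $p(0)=0$. On the product of the supports, $14f\le\mathbf{T}_p\chi_n$, with equality if $x=0$ and $|y|\le3$.

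For $k\le n$ the function $\chi_n$ equals $\ell_{k,i}$ on the convex hull of those four points. So $\mathbf{T}_p\chi_n$ has integral zero under $P^{\rm rad}_k$ and $P^{\rm tan}_k$. For $k>n$, each radial kernel lives on the ray through some $y_{n-1,i}$ or $y_{n,i}$, at or beyond that point. The steepest affine piece of $\chi_n$ along this ray is $\ell_{n,i}$ in the first case and $\ell_{n,j}$ with $j\ne i$ in the second. This piece is active at that point, so $\chi_n$ is affine from there on, and $\langle\mathbf{T}_p\chi_n,P^{\rm rad}_k\rangle=0$ again. Finally, $\chi_n$ has Lipschitz constant $28\cdot5^{n-1}$, so that
\[ \sum_{k>n}16^{-k}\langle\mathbf{T}_p\chi_n,P^{\rm tan}_k\rangle\le28\cdot5^{n-1}\sum_{k>n}(3/16)^k\to0. \]
For every $Q\in\M(\mu,\nu)$ it follows that
\[ 14\langle f,Q\rangle\le\langle\mathbf{T}_p\chi_n,Q\rangle=\langle\mathbf{T}_p\chi_n,P^\ast\rangle\to14\langle f,P^\ast\rangle. \]
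So $P^\ast$ is optimal. A superhedge with price $S(f)$ equals $f$ almost surely under $P^\ast$, and hence also under $P$. This gives the last assertion.
\end{proof}

\end{document}
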